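\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\fA{\mathfrak A}
\def\fM{\mathfrak M}
\def\st{\,|\,}
\def\rest{{\restriction}}
\let\vn=\varnothing

\begin{document}
\title[Taylor's conjecture and iterated logarithms]
{Taylor's conjecture and iterated logarithms for $\kappa^+$-chromatic graphs of size $\kappa^+$}
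\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{chromatic number, infinite graphs, Taylor's conjecture, type-graphs}
\subjclass[2020]{Primary 05C63, Secondary 05C15, 03E05}

\begin{abstract}
Let $G$ be a graph whose size and chromatic number both equal $\kappa^+$, where
$\kappa^{\aleph_0}=\kappa$ is infinite. The smallest such case is the successor of the
continuum. We prove in ZFC that Taylor's conjecture holds for $G$, that is, there are graphs
of arbitrarily large chromatic number with the same finite subgraphs as $G$. We also prove
that, for some $\ell$ and all large $m$, the graph $G$ has an $m$-vertex subgraph whose
chromatic number is at least the $\ell$-fold iterated logarithm of $m$. Type-graphs show that
this is best possible. Both statements are known to fail consistently for graphs of size and
chromatic number $\aleph_1$.
\end{abstract}

\maketitle

\section{Motivation}\label{sec:intro}

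This article is about the restrictions that a very large chromatic number imposes on the
finite subgraphs of a graph. Two old questions guide the subject. The first asks how slowly
the chromatic numbers of these subgraphs can grow. The second asks whether the finite
subgraphs can tell one uncountable chromatic number from another. We write~$|G|$ for the
number of vertices of a graph $G$, call it the {\it size} of $G$, and measure growth as
follows.

\begin{dfn}
For a graph $G$ and a positive integer $m$, let $\chi_G(m)$ be the largest chromatic number
of a subgraph of $G$ with at most $m$ vertices.
\end{dfn}

The classical examples for which $\chi_G$ grows slowly are built from order types.

\begin{dfn}
Let $X$ and $Y$ be disjoint subsets of a linearly ordered set, each with $n\ge1$ elements.
Going through $X\cup Y$ in increasing order, write a one for each element of $X$ and a two
for each element of $Y$. The resulting sequence $\tau(X,Y)$ is a {\it disjoint type} of
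{\it width}~$n$. Given such a type $\tau$ and a cardinal $\lambda$, the {\it type-graph}
$G(\lambda,\tau)$ has the $n$-element subsets of $\lambda$ as its vertices and the pairs
$\{X,Y\}$ with $\tau(X,Y)=\tau$ as its edges.
\end{dfn}

For instance, $\tau(\{1,2,4\},\{3,5,6\})=112122$. One can also let $X$ and $Y$ intersect,
and the shift graphs of Erd\H{o}s and Hajnal arise in this way. Avart, Kay, Reiher, and
R\"odl~\cite{AKRR} determined the chromatic number of every finite type-graph up to a
constant factor. It always has the form $\Theta\bigl(\log_{(\beta)}(m)\bigr)$, where $m$ is
the size of the ground set and $\log_{(\beta)}$ is the $\beta$-fold iterated binary
logarithm. So for infinite type-graphs the function $\chi_G$ grows at least like some
iterated logarithm. They also yield the following result from~\cite{ALR}.

\begin{thm}[Avart, \L uczak, and R\"odl]\label{thm:ALR}
For every infinite cardinal $\lambda$ and every positive integer $\ell$ there is a graph $G$
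with $|G|=\chi(G)=\lambda$ and $\chi_G(m)\le\log_{(\ell)}(m)$ for all large~$m$.
\end{thm}

Erd\H{o}s, Hajnal, and Szemer\'edi~\cite{EHSz} asked whether $\chi_G$ can grow arbitrarily
slowly when $\chi(G)$ is uncountable. Komj\'ath and Shelah~\cite{KS05} showed that this is
consistent. Lambie-Hanson~\cite{LH} proved it in ZFC, and assuming $\diamondsuit$ he obtained
examples with $|G|=\chi(G)=\aleph_1$. All his graphs have chromatic number $\aleph_1$, and he
asked what happens for larger chromatic numbers.

The second question goes back to Taylor~\cite{Taylor}. He conjectured that for every graph
$G$ of uncountable chromatic number there are graphs of arbitrarily large chromatic number
with the same finite subgraphs as $G$. Erd\H{o}s, Hajnal, and Shelah~\cite{EHS} proposed the
stronger statement that $G$ contains all finite subgraphs of some shift graph. This was
refuted by Hajnal and Komj\'ath~\cite{HK}, although Halevi, Kaplan, and Shelah~\cite{HKS}
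proved it for stable graphs of sufficiently large chromatic number. Taylor's conjecture
itself consistently fails for a graph with $|G|=\chi(G)=\aleph_1$, see~\cite{KS05}. The work
closest to ours is~\cite{KS96}, where Komj\'ath and Shelah defined countably many classes
$\cK^{n,e}$ of finite graphs and proved the following.

\begin{thm}[Komj\'ath and Shelah]\label{thm:KS}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}[label=\alabel]
\item\label{it:KSa} If $\kappa^{\aleph_0}=\kappa$ and $|G|=\chi(G)=\kappa^+$, then $G$
contains all members of some class $\cK^{n,e}$.
\item\label{it:KSb} If $\kappa^{<\kappa}=\kappa$, then for each class $\cK^{n,e}$ there is a
${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing which adds a graph of size and chromatic number
$\kappa^+$ all of whose finite subgraphs are contained in members of $\cK^{n,e}$.
\end{enumerate}
\end{thm}

The graphs in~\ref{it:KSb} live in forcing extensions, so this does not decide Taylor's
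conjecture for the graphs in~\ref{it:KSa}. Nor does it give an explicit bound on $\chi_G$.
We answer both questions for these graphs in ZFC. First, Taylor's conjecture is true for
them.

\begin{thm}\label{thm:taylor}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$ and let $G$ be a graph
with $|G|=\chi(G)=\kappa^+$. Then for every infinite cardinal $\mu$ there is a graph $H$ with
\[
|H|\le 2^\mu\qquad\text{and}\qquad\chi(H)>\mu
\]
that has the same finite induced subgraphs as $G$.
\end{thm}

Second, none of them improves on the type-graphs.

\begin{thm}\label{thm:log}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$ and let $G$ be a graph
with $|G|=\chi(G)=\kappa^+$. Then there is an integer $\ell$ such that
\[
\chi_G(m)\ge\log_{(\ell)}(m)
\]
for all sufficiently large $m$.
\end{thm}

By Theorem~\ref{thm:ALR} the number $\ell$ has to depend on $G$. Thus a function $f$ is an
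eventual upper bound on $\chi_G$ for some graph of size and chromatic number $\kappa^+$ if
and only if $f$ eventually dominates an iterated logarithm. Both theorems apply to
$\kappa=2^{\aleph_0}$, and so under the continuum hypothesis they cover all
$\aleph_2$-chromatic graphs of size $\aleph_2$. By the results of~\cite{KS05} quoted above,
neither is provable for $\kappa=\aleph_0$. Our proofs need the assumption $|G|=\chi(G)$. We
do not know whether $\chi(G)>2^{\aleph_0}$ alone implies Taylor's conjecture for $G$ or an
iterated logarithmic lower bound on $\chi_G$, so Lambie-Hanson's question is not settled here
for graphs of unrestricted size.

We can also remove the forcing from Theorem~\ref{thm:KS}\,\ref{it:KSb}.

\begin{cor}\label{cor:KS}
For each class $\cK^{n,e}$ and each infinite cardinal $\mu$ there is a graph $H$ with
$|H|\le2^\mu$ and $\chi(H)>\mu$ all of whose finite subgraphs are contained in members
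of~$\cK^{n,e}$.

Consequently, if GCH holds, $\kappa$ has uncountable cofinality, and $\cK$ is a class of
finite graphs closed under taking subgraphs, then some graph of size and chromatic number
$\kappa^+$ has all its finite subgraphs in $\cK$ if and only if $\cK$ includes one of the
classes $\cK^{n,e}$.
\end{cor}

In~\cite{KS96} such a description was obtained for regular $\kappa$ in a class forcing
extension.

The article is organised as follows. In Section~\ref{sec:type} we attach a disjoint type to
$G$. That section is a variant of the proof of Theorem~\ref{thm:KS}\,\ref{it:KSa}, and its
ideas are due to Komj\'ath and Shelah. The new arguments are in Sections~\ref{sec:game}
and~\ref{sec:log}, which prove Theorems~\ref{thm:taylor} and~\ref{thm:log} and can be read
independently of each other. Corollary~\ref{cor:KS} is deduced in Section~\ref{sec:KS}.

\section{The type of a graph}\label{sec:type}

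Fix an infinite cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$, put $\lambda=\kappa^+$,
and let $G=(\lambda,E)$ be a graph with $\chi(G)=\lambda$. It is convenient to represent each
vertex by arbitrarily large ordinals. So we fix a map $p\colon\lambda\to\lambda$ all of whose
fibres are unbounded, and write $\alpha\sim\beta$ if $\{p(\alpha),p(\beta)\}\in E$.

Let $\tau$ be a disjoint type of width $n$. For $i,j\in[n]=\{1,\dots,n\}$ we write $i\lhd j$
if the $i$-th one of $\tau$ precedes the $j$-th two. For subsets of a linearly ordered set,
$A<B$ means that every element of $A$ is below every element of $B$.

\begin{dfn}
Let $A$ be a subset of a linearly ordered set that contains the entries of an increasing
tuple $x=(x_1,\dots,x_{n+1})$. The {\it blocks} of $(A,x)$ are
\[
A^0=A\cap(-\infty,x_1),\qquad A^i=A\cap[x_i,x_{i+1})\ \text{ for } 1\le i<n,\qquad
A^n=A\cap[x_n,\infty)\,.
\]
Two such pairs $(A,x)$ and $(B,y)$ are {\it $\tau$-interlaced} if $A^0\cup B^0$ lies below
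all the other blocks, and for all $i,j\in[n]$ we have $A^i<B^j$ if $i\lhd j$, and $B^j<A^i$
otherwise.
\end{dfn}

Let $T_n$ be the set of increasing $(n+1)$-tuples of infinite ordinals below $\lambda$. A
{\it decoration} is a map $d$ that assigns a finite sequence of ordinals below $\lambda$ to
each $x\in T_n$. We let $A_d(x)$ be the set of all entries of $x$ and of $d(x)$.

\begin{dfn}
A pair $(x,y)\in T_n^2$ is {\it good} for $\tau$ and $d$ if
\begin{enumerate}[label=\rmlabel]
\item $x_{n+1}\sim y_{n+1}$,
\item the pairs $(A_d(x),x)$ and $(A_d(y),y)$ are $\tau$-interlaced, and
\item the sequences $d(x)$ and $d(y)$ have the same length, and agree in every position
where $d(x)$ has an entry below $x_1$ or $d(y)$ has an entry below $y_1$.
\end{enumerate}
A set $X\subseteq T_n$ is {\it $\tau$-null} if there is a decoration $d$ such that no pair in
$X^2$ is good for $\tau$ and~$d$. Otherwise $X$ is {\it $\tau$-positive}.
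\end{dfn}

\begin{prop}\label{prop:type}
There is a disjoint type $\tau$, of some width $n$, such that $T_n$ is $\tau$-positive.
\end{prop}

\begin{proof}
Otherwise each of the countably many disjoint types $\tau$ has a decoration $d_\tau$ without
good pairs. For every vertex $\gamma$ choose a countable set $N_\gamma$ with
$\omega\subseteq N_\gamma\subseteq\lambda$ that is closed under all the maps $d_\tau$, and in
which every element lies below an element of $N_\gamma\cap p^{-1}(\gamma)$. The closure
$C_\gamma$ of $N_\gamma$ in the order topology is countable. Let
$\langle c_\gamma(\xi)\st\xi<\eta_\gamma\rangle$ be its increasing enumeration.

For $\delta<\lambda$ fix injections $e_\delta\colon\delta\to\kappa$ and pairwise distinct
functions $r_\delta\colon\kappa\to\{0,1\}$. We colour the vertex $\gamma$ with the following
data:
\begin{enumerate}[label=\alabel]
\item\label{it:ca} the ordinal $\eta_\gamma$, together with the sets $N_\gamma$ and
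$N_\gamma\cap p^{-1}(\gamma)$ and the restrictions of the maps $d_\tau$ to $N_\gamma$, all
pulled back to $\eta_\gamma$ along $c_\gamma$;
\item\label{it:cb} for all $\xi<\zeta<\eta_\gamma$, the least $\nu$ with
$r_{c_\gamma(\xi)}(\nu)\ne r_{c_\gamma(\zeta)}(\nu)$, and the value $r_{c_\gamma(\xi)}(\nu)$;
\item\label{it:cc} for all $\xi<\zeta<\eta_\gamma$, the value
$e_{c_\gamma(\zeta)}(c_\gamma(\xi))$.
\end{enumerate}
There are at most $\kappa^{\aleph_0}=\kappa$ colours, so two adjacent vertices $\gamma$ and
$\gamma'$ get the same one. Let $\pi\colon C_\gamma\to C_{\gamma'}$ be the order
isomorphism. If $c_\gamma(\xi)=c_{\gamma'}(\zeta)$, then $\xi=\zeta$ by~\ref{it:cb}, and the
two enumerations agree below $\xi$ by~\ref{it:cc}. Hence $R=C_\gamma\cap C_{\gamma'}$ is an
initial segment of both sets, and $\pi$ fixes it pointwise. It includes $\omega+1$ and, being
closed and bounded, it has a largest element.

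Therefore $C_\gamma\setminus R$ and $C_{\gamma'}\setminus R$ are disjoint closed sets. No
infinite increasing sequence can alternate between them, since its supremum would lie in
both. So $(N_\gamma\cup N_{\gamma'})\setminus R$ splits into finitely many {\it runs}, by
which we mean maximal convex subsets that are contained in $N_\gamma$ or in $N_{\gamma'}$.
Moreover $N_\gamma\not\subseteq R$, because $\pi$ maps $N_\gamma\cap p^{-1}(\gamma)$ into
$p^{-1}(\gamma')$.

Let $x_1<\dots<x_n$ be those $\alpha\in N_\gamma\setminus R$ for which $\alpha$ or
$\pi(\alpha)$ is the first element of a run. Choose $x_{n+1}\in N_\gamma$ above $x_n$ with
$p(x_{n+1})=\gamma$. Put $y=\pi(x)$ and
$\tau=\tau(\{x_1,\dots,x_n\},\{y_1,\dots,y_n\})$. The initial blocks of $(N_\gamma,x)$ and
$(N_{\gamma'},y)$ both equal $N_\gamma\cap R$, and each of their other blocks lies within
one run. So these pairs are $\tau$-interlaced. By~\ref{it:ca} we have $p(y_{n+1})=\gamma'$
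and $d_\tau(y)=\pi(d_\tau(x))$. Thus $(x,y)$ is good for $\tau$ and $d_\tau$, a
contradiction.
\end{proof}

We fix such a type $\tau$ and its width $n$, write $T=T_n$, and omit the prefix $\tau$ from
now on. Exchanging ones and twos merely reverses the good pairs, so we may assume that $\tau$
ends with a two.

\begin{fact}\label{fact:normal}
Suppose that a null set $X_s$ is given for every finite sequence $s$ of ordinals below
$\lambda$, and that all entries of $s$ are below $x_1$ whenever $x\in X_s$. Then
$\bigcup_sX_s$ is null. In particular, countable unions of null sets are null.
\end{fact}

\begin{proof}
Let the decoration $d_s$ show that $X_s$ is null. For $x$ in the union choose $s$ with
$x\in X_s$, and let $d(x)$ consist of the length of $s$, followed by $s$, followed by
$d_s(x)$. If two tuples in the union form a good pair for $d$, then the same $s$ was chosen
for both, and the pair is good for $d_s$. This is impossible. For the last assertion use the
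sequences $s=(k)$ with $k<\omega$.
\end{proof}

\begin{dfn}
A {\it diagram} is a linearly ordered set $D$ together with a set of unordered pairs, called
{\it edges}, and a set of increasing $(n+1)$-tuples, called {\it distinguished}. For
$X\subseteq T$, an {\it $X$-embedding} of $D$ is an increasing map $g\colon D\to\lambda$ such
that $g(a)\sim g(b)$ for every edge $\{a,b\}$, and $g(v)\in X$ for every distinguished tuple
$v$.
\end{dfn}

If $D$ is finite, $v$ is distinguished, and $f$ is a map from the block $D^0$ of $(D,v)$ to
$\lambda$, we put
\[
X[D,v,f]=\{g(v)\st g\text{ is an $X$-embedding of $D$ that extends } f\}\,.
\]
The next two lemmas contain all the information on $G$ that we need.

\begin{lemma}\label{lem:generic}
Every positive set $X$ has a positive subset $X^\circ$ with the following property. If $g$ is
an $X^\circ$-embedding of a finite diagram $D$ and $v$ is a distinguished tuple, then
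$X[D,v,g\rest D^0]$ is positive.
\end{lemma}

\begin{proof}
Up to isomorphism, a triple $(D,v,f)$ is coded by a natural number followed by the values of
$f$. The entries of this code lie below $x_1$ for every $x\in X[D,v,f]$. By
Fact~\ref{fact:normal}, the union of those sets $X[D,v,f]$ that are null is itself null.
Remove it from $X$ to obtain $X^\circ$. For $g$ as in the statement, $g(v)$ belongs to both
$X^\circ$ and $X[D,v,g\rest D^0]$, so the latter set is not null.
\end{proof}

\begin{lemma}\label{lem:merge}
If $X[D,u,f]\cap X[D',v,f']$ is positive, then there are $X$-embeddings $g\supseteq f$ of $D$
and $g'\supseteq f'$ of $D'$ such that $(g[D],g(u))$ and $(g'[D'],g'(v))$ are interlaced and
$g(u_{n+1})\sim g'(v_{n+1})$.
\end{lemma}

\begin{proof}
For each $x$ in the intersection choose $X$-embeddings $g_x\supseteq f$ and
$g'_x\supseteq f'$ with $g_x(u)=g'_x(v)=x$, and let $d(x)$ list the values of both. The
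intersection contains a pair $(x,y)$ that is good for $d$. Take $g=g_x$ and $g'=g'_y$.
\end{proof}

\section{Taylor's conjecture -- saturated graphs}\label{sec:game}

The graph $H$ in Theorem~\ref{thm:taylor} will be a sufficiently saturated model of the
theory of $G$. Positivity is not a first-order notion, so we begin by extracting a
first-order consequence of it.

Given a diagram $D$ and a distinguished tuple $v$, take two copies $(D',v')$ and $(D'',v'')$
of $(D,v)$ and identify their initial blocks with $D^0$. Order the union so that the two
copies are interlaced, and add the edge $\{v'_{n+1},v''_{n+1}\}$. We call the resulting
diagram the {\it double} of $(D,v)$. This is essentially the one-edge amalgamation
from~\cite{KS96}.

Consider a structure $\fM=(M,<,E,p,X_0,X_1,\dots)$, where $<$ is a linear order, $(M,E)$ is a
graph, $p\colon M\to M$ is a map, and $X_0\supseteq X_1\supseteq\dots$ are nonempty sets of
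increasing $(n+1)$-tuples. The relation $\sim$ and the $X_k$-embeddings into $\fM$ are
defined as before. We call $\fM$ {\it doubling} if, for every $k$, every finite diagram $D$
with a distinguished tuple $v$, and every $X_{k+1}$-embedding $g$ of $D$, the map
$g\rest D^0$ extends to an $X_k$-embedding of the double of $(D,v)$. Being doubling is
expressed by a countable set of first-order sentences.

\begin{fact}\label{fact:doubling}
If $X_0=T$ and $X_{k+1}=X_k^\circ$ for all $k$, then $\fA=(\lambda,<,E,p,X_0,X_1,\dots)$ is
doubling.
\end{fact}

\begin{proof}
The set $X_k[D,v,g\rest D^0]$ is positive by Lemma~\ref{lem:generic}. Apply
Lemma~\ref{lem:merge} with both triples equal to $(D,v,g\rest D^0)$.
\end{proof}

For every infinite $\mu$, the countable theory of $\fA$ has a $\mu^+$-saturated model of size
at most~$2^\mu$, see~\cite[Section~5.1]{CK}. Its graph is elementarily equivalent to $G$ and
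hence has the same finite induced subgraphs. So Theorem~\ref{thm:taylor} reduces to the
following statement.

\begin{prop}\label{prop:sat}
If $\mu$ is infinite and $\fM$ is a $\mu^+$-saturated doubling structure, then the graph
$(M,E)$ has chromatic number greater than $\mu$.
\end{prop}

For each colour we consider a game in which two players construct a vertex, the first of them
wanting it to have that colour. The second player cannot win all these games, because his
strategies could then be run simultaneously to produce a vertex without a colour. A winning
strategy of the first player can be played against itself, and this produces a monochromatic
edge. Combining strategies in these two ways is the method introduced by Marks~\cite{Marks}
for Borel colourings. Our games have finite length, so no definability of the colouring is
needed.

Fix $\fM$ and an arbitrary map $c\colon M\to\mu$. In the rest of this section all diagrams
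have size at most $\mu$. An {\it embedding} is a map into $M$ that is an $X_k$-embedding for
every $k$, and a partial map from a diagram to $M$ is {\it extendable} if it extends to an
embedding. By saturation, $f$ is extendable if and only if, for every $k$ and every finite
subdiagram $D_0$, the map $f\rest D_0$ extends to an $X_k$-embedding of $D_0$. As $\fM$ is
doubling, we infer that
\begin{equation}\label{eq:double}
\text{a map on $D^0$ that is extendable for $D$ is extendable for the double of $(D,v)$.}
\end{equation}

Let $L$ be a well-ordered set of {\it labels}. An {\it $L$-position} consists of a diagram
$D$, a nondecreasing map $\ell\colon D\to L$, an initial segment of $L$ whose labels are
called {\it played}, and an extendable map $f$ whose domain is the set of elements with
played labels. One position {\it extends} another if each of these four objects does. Any
position can be extended so that further labels become played, without changing $D$.
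Moreover, the finitary criterion above shows that the union of a chain of at most $\mu$
positions is a position.

We will pass between fine and coarse sets of labels by means of the following observation.

\begin{fact}\label{fact:refine}
Let $\pi\colon L\to K$ be a nondecreasing surjection each of whose fibres has a largest
element. Let $D\subseteq D^*$ be diagrams, and let $\ell\colon D\to L$ and
$\ell'\colon D^*\to K$ be nondecreasing maps such that $\ell'$ extends $\pi\circ\ell$. Then
\begin{equation}\label{eq:refine}
\ell^*(a)=\sup\bigl(\{\min\pi^{-1}(\ell'(a))\}\cup\{\ell(b)\st b\in D,\ b\le a\}\bigr)
\end{equation}
defines a nondecreasing map $\ell^*\colon D^*\to L$ that extends $\ell$ and satisfies
$\pi\circ\ell^*=\ell'$.
\end{fact}

\begin{proof}
All labels on the right side of~\eqref{eq:refine} are at most $\max\pi^{-1}(\ell'(a))$. So
the supremum exists and lies in this fibre. It is nondecreasing in $a$, and for $a\in D$ it
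is attained at $b=a$.
\end{proof}

Now let $K=\{0,1,\dots,2n\}$. For $k\in K$, a {\it $k$-state} is a $K$-position whose played
labels are $0,\dots,k$, together with a distinguished tuple $v$, its {\it target}, such that
$\ell(v_i)=2i$ for all $i\in[n]$. Extensions of states keep the target. A $0$-state is
{\it standard} if, for $0\le i\le n$, all elements of the block $D^i$ of $(D,v)$ have label
$2i$.

\begin{dfn}
Let $\gamma<\mu$. A $2n$-state is {\it $\gamma$-winning} if $c(p(f(v_{n+1})))=\gamma$. For
odd $k<2n$, a $k$-state is $\gamma$-winning if some $(k+1)$-state extending it is. For even
$k<2n$, a $k$-state is $\gamma$-winning if every $(k+1)$-state extending it is. All other
states are {\it $\gamma$-losing}.
\end{dfn}

These notions are invariant under isomorphisms of the underlying diagrams.

\begin{lemma}\label{lem:combine}
Some standard $0$-state is $\gamma$-winning for some $\gamma<\mu$.
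\end{lemma}

\begin{proof}
Assume not. Let $L=[n]\times(\mu+1)$, ordered lexicographically. We reserve the labels
$(i,2\gamma+1)$, $i\in[n]$, for the colour $\gamma$. Here $2\gamma$ is an ordinal product, so
$2\gamma+2<\mu$. Let $\pi_\gamma\colon L\to K$ be the nondecreasing surjection with
$\pi_\gamma^{-1}(2i-1)=\{(i,2\gamma+1)\}$ for all $i\in[n]$. Its fibres have largest
elements.

We start with the diagram that consists of one distinguished tuple $v$. Give $v_i$ the label
$(i,\mu)$ for $i\in[n]$, and give $v_{n+1}$ the label $(n,\mu)$. No label is played yet, and
the empty map is extendable because the sets $X_k$ are nonempty. We now play the labels one
after another, taking unions at limits. Unreserved labels are played without changing the
diagram.

When the label $(i,2\gamma+1)$ is reached, applying $\pi_\gamma$ to the labels turns the
current position into a $(2i-2)$-state with target $v$. We claim that this state is
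$\gamma$-losing. Granting this, we extend it to a $\gamma$-losing $(2i-1)$-state and return
to $L$ by Fact~\ref{fact:refine}. The label $(i,2\gamma+1)$ has then been played.

For $i>1$ the claim holds because the state extends the $\gamma$-losing $(2i-3)$-state chosen
at the label $(i-1,2\gamma+1)$. For $i=1$ it suffices to check that the state is standard.
This follows from the following invariant: when $(1,2\gamma+1)$ is reached, each label
$(j,\xi)$ carried by an element has $\xi\le2\gamma$ or $\xi=\mu$, and $v_j$ is the first
element with label $(j,\mu)$.

The invariant holds at the start and is preserved at limits. For the step from $\gamma$ to
$\gamma+1$, note that the least element of any fibre of $\pi_\gamma$ has second coordinate at
most $2\gamma+2$. So by~\eqref{eq:refine} a new element either gets a label $(j,\xi)$ with
$\xi\le2\gamma+2$, or it gets a label $(j,\mu)$ and lies above an old element with that
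label. This proves the invariant and the claim.

Once all labels are played, the position yields for each $\gamma$ a $2n$-state that extends a
$\gamma$-losing $(2n-1)$-state. Hence $c(p(f(v_{n+1})))\ne\gamma$ for all $\gamma<\mu$, which
is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
Take a standard $\gamma$-winning $0$-state, with diagram $D$, target $v$, and map $f$. Form
the double of $(D,v)$ from the copies $(D',v')$ and $(D'',v'')$, and let
$L=\{0,1,\dots,4n\}$. Give the label $0$ to the common block, and the labels $2,4,\dots,4n$
to the other $2n$ blocks in increasing order. By~\eqref{eq:double}, this and the map $f$ form
an $L$-position in which only $0$ is played.

Let $0=a_0<a_1<\dots<a_n$ be the labels of the blocks of $D'$. Define $\pi'\colon L\to K$ by
sending $a_i$ to $2i$, the labels strictly between $a_{i-1}$ and $a_i$ to $2i-1$, and the
labels above $a_n$ to~$2n$. Since all $a_i$ are even, $\pi'$ is surjective. Under $\pi'$ the
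copy $D'$ is a $\gamma$-winning $0$-state with target~$v'$. Define $\pi''$ from $D''$ in the
same way.

We play the labels $1,\dots,4n$ in turn. Odd labels are played without changing the diagram.
When $a_i$ is reached, $\pi'$ turns the current position into a $(2i-1)$-state with target
$v'$. It extends the $\gamma$-winning $(2i-2)$-state that we had at $a_{i-1}$, so it is
$\gamma$-winning. Extend it to a $\gamma$-winning $2i$-state and return to $L$ by
Fact~\ref{fact:refine}. If $i=n$, we keep only the part of the map that is defined on
elements with labels at most $a_n$. This part includes the value at $v'_{n+1}$. The labels of
the blocks of $D''$ are played in the same way, using $\pi''$ and the target $v''$.

In the end we have an embedding $g$ of a diagram that includes the double, and
\[
c(p(g(v'_{n+1})))=\gamma=c(p(g(v''_{n+1})))\,.
\]
As $g(v'_{n+1})\sim g(v''_{n+1})$, the map $c$ is not a proper colouring.
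\end{proof}

This completes the proof of Theorem~\ref{thm:taylor}.

\section{The iterated logarithm -- colouring trees on-line}\label{sec:log}

To prove Theorem~\ref{thm:log} we suppose that all small subgraphs of $G$ are
$r$-colourable. From this we derive a rule for colouring trees with $r$ colours while they
are being assembled. Each node of such a tree goes through a fixed sequence of events before
it is coloured, and at first the rule only allows arcs to be added at the beginning of this
sequence. The main step postpones the moment at which arcs are added, at the cost of three
logarithms in the size of the trees. After fewer than $2n$ such steps, nodes that are already
coloured can be attached, and this is contradictory.

The link between on-line colouring and sparse graphs of large chromatic number is well known,
see Krawczyk and Walczak~\cite{KW}. A lower bound of a similar flavour, for orienting trees
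on-line with look-ahead, is due to Brandt and G\"ottlicher~\cite{BG}. We use no results from
these articles.

\subsection{Schedules}
With every node $u$ of an oriented tree we associate $2n+2$ {\it events}, ordered by
\[
t_1(u)<h_1(u)<t_2(u)<h_2(u)<\dots<t_n(u)<h_n(u)<h_{n+1}(u)<t_{n+1}(u)\,.
\]
The tuple $t(u)=(t_1(u),\dots,t_{n+1}(u))$ is used when $u$ is the tail of an arc, and the
tuple $h(u)=(h_1(u),\dots,h_{n+1}(u))$ is used when it is the head.

\begin{dfn}
A {\it schedule} is a finite oriented tree with a linear order on all its events that is
obtained by the following rules. A single node is a schedule. If $S_1$ and $S_2$ are disjoint
schedules with nodes $u$ and $v$, respectively, then their {\it join} along $(u,v)$ is a
schedule. To form it, add the arc $uv$ and merge the two orders so that $(S_1,t(u))$ and
$(S_2,h(v))$ are interlaced and $S_1^0<S_2^0$.
\end{dfn}

A subtree of a join either lies in one of the two parts or is a join of subtrees of them. So
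by induction every subtree of a schedule, with the induced order, is a schedule. It is also
clear that every arc $uv$ satisfies
\begin{equation}\label{eq:arc}
t_i(u)<h_j(v)\iff i\lhd j\qquad\text{for all } i,j\in[n]\,.
\end{equation}

We order the out-neighbours of a node according to their events $h_1$, and its in-neighbours
according to their events $t_1$. An arc $uv$ is {\it recent} if $v$ is the last out-neighbour
of $u$ and $u$ is the last in-neighbour of $v$. The {\it sides} of $u$ and of $v$ are the two
trees left after deleting this arc.

\begin{lemma}\label{lem:schedule}
Schedules have the following properties, where $i,j\in[n]$.
\begin{enumerate}[label=\alabel]
\item\label{it:Sa} The new arc of a join is recent.
\item\label{it:Sb} If $u$ has no in-neighbour, then no event lies strictly between $t_i(u)$
and $h_i(u)$.
\item\label{it:Sc} If $uv$ is recent and $i\lhd j$, then every event on the side of $u$ that
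precedes $t_{i+1}(u)$ also precedes $h_j(v)$.
\item\label{it:Sd} If $uv$ is recent and $i\lhd j$ fails, then every event on the side of $v$
that precedes $h_{j+1}(v)$ also precedes $t_i(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the join of $S_1$ and $S_2$ along $(u,v)$. If $w$ is an out-neighbour of $u$ in
$S_1$, then by~\eqref{eq:arc} the event $h_1(w)$ lies in a block $S_1^i$ with $i=0$ or
$i\lhd1$. So it precedes $h_1(v)$. The in-neighbours of $v$ are treated symmetrically,
and~\ref{it:Sa} follows.

We prove the other parts by induction along the construction of the schedule, using the
following remark. Let $e$ be an event in one part of a join, and let $e^+$ be the first event
after $e$ in the other part, if there is one. Then $e^+$ is the first event of a block. So
either $e^+$ is the first event of its part, or it is a $t$-event of the tail of the new arc,
or it is an $h$-event of the head of the new arc.

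For~\ref{it:Sb}, the induction hypothesis shows that an event $e$ between $t_i(u)$ and
$h_i(u)$ would belong to the part not containing $u$, and that $e^+=h_i(u)$. By the remark,
$u$ would be the head of the new arc.

Part~\ref{it:Sc} holds for the new arc of a join, because the events in question lie in the
blocks $S_1^0,\dots,S_1^i$. Now let $uv$ be a recent arc within one part $S$ of a join, and
let $e<t_{i+1}(u)$ be an event on the side of $u$. The arc is recent in $S$, so by the
induction hypothesis we may assume that $e$ is not in $S$. Then $e^+\le t_{i+1}(u)$. If $e^+$
is the first event of $S$, then $e<h_j(v)$. Otherwise $e^+$ belongs to the end of the new arc
that lies in $S$, and this node is on the side of $u$ because $e$ is. If $e^+=t_{i+1}(u)$,
then $u$ is the tail of the new arc, and by~\ref{it:Sa} the arc $uv$ is not recent. Hence
$e^+<t_{i+1}(u)$, and the induction hypothesis gives $e<e^+<h_j(v)$.

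The proof of~\ref{it:Sd} is the same with tails and heads exchanged.
\end{proof}

\subsection{Patterns and rules}
Fix a positive integer $r$.

\begin{dfn}
A {\it pattern} consists of a schedule, an initial segment of its events called the
{\it past}, and a proper $r$-colouring of those nodes $u$ for which $h_{n+1}(u)$ is past. We
require that $t_1(v)$ is past whenever $v$ has an in-neighbour. The first event that is not
past, if there is one, is the {\it next} event.
\end{dfn}

We do not distinguish between isomorphic patterns, and $|P|$ denotes the number of nodes of
$P$. Every subtree induces a {\it subpattern}. A {\it successor} of $P$ is a pattern obtained
by adding the next event to the past and, if this event is $h_{n+1}(u)$, giving a colour to
$u$. A {\it sum} of $P$ and $Q$ along $(u,v)$ is any pattern that consists of disjoint
subpatterns $P\ni u$ and $Q\ni v$ connected by a recent arc $uv$.

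\begin{dfn}\label{dfn:rule}
Let $i\in[n+1]$, $j\in[n]$, and $N\ge1$. An {\it $(i,j,N)$-rule} is a set $\cO$ of patterns
with at most $N$ nodes such that
\begin{enumerate}[label=\rmlabel]
\item\label{it:R1} the one-node pattern with empty past is in $\cO$;
\item\label{it:R2} subpatterns of members of $\cO$ are in $\cO$;
\item\label{it:R3} every member of $\cO$ that has a next event has a successor in $\cO$;
\item\label{it:R4} if $P,Q\in\cO$ have the next events $t_i(u)$ and $h_j(v)$, respectively,
and $|P|+|Q|\le N$, then some sum of $P$ and $Q$ along $(u,v)$ is in $\cO$.
\end{enumerate}
\end{dfn}

For $N'\le N$, the members of an $(i,j,N)$-rule with at most $N'$ nodes form an
$(i,j,N')$-rule. Let $\nu(N)$ be the number of patterns with at most $N$ nodes. The three
stages of our argument are as follows.

\begin{prop}\label{prop:start}
If $\chi_G\bigl(N\cdot3^{3^{\nu(N)+1}}\bigr)\le r$, then there is a $(1,1,N)$-rule.
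\end{prop}

\begin{prop}\label{prop:step}
Let $i,j\in[n]$ and suppose that there is an $\bigl(i,j,N(N+1)^{\nu(N)}\bigr)$-rule. If
$i\lhd j$, then there is an $(i+1,j,N)$-rule. Otherwise there is an $(i,j+1,N)$-rule.
\end{prop}

In the second case $j<n$, because $\tau$ ends with a two.

\begin{fact}\label{fact:end}
There is no $(n+1,j,r+1)$-rule.
\end{fact}

\begin{proof}
Suppose that $\cO$ is one. Let $U_\gamma$ be the one-node pattern with colour $\gamma$ and
next event $t_{n+1}$, and let $C=\{\gamma\in[r]\st U_\gamma\in\cO\}$. By~\ref{it:R1}
and~\ref{it:R3}, the pattern with one node $v$ and next event $h_j(v)$ is in $\cO$. For each
$\gamma\in C$ in turn, attach $U_\gamma$ to $v$ by~\ref{it:R4}. If the remaining event of
$U_\gamma$ is then the next one, pass to the successor. In either case the next event is
$h_j(v)$ again, so the process can be continued.

We obtain a star in $\cO$ whose leaves carry all colours from $C$. Now pass to successors in
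$\cO$ until its centre $v$ receives a colour $\gamma$. The colouring is proper, so
$\gamma\notin C$. But $v$ induces the subpattern $U_\gamma$, contrary to~\ref{it:R2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}, assuming the two propositions]
Let $\exp_{(k)}$ be the $k$-fold iterate of $x\mapsto2^x$. If $r$ is large in terms of $n$,
then for all $N>r$ we have
\[
\nu(N)\le N\cdot3^{N^2}\cdot\bigl((2n+2)N+1\bigr)!\cdot N^N\le2^{N^3}\,,
\]
and hence
\[
N(N+1)^{\nu(N)}\le\exp_{(3)}(N)\qquad\text{and}\qquad
N\cdot3^{3^{\nu(N)+1}}\le\exp_{(4)}(N)\,.
\]
Suppose that $\chi_G(\exp_{(6n+1)}(r+1))\le r$. By Proposition~\ref{prop:start} there is a
$(1,1,\exp_{(6n-3)}(r+1))$-rule. At most $2n-1$ applications of Proposition~\ref{prop:step}
lead from it to an $(n+1,j,r+1)$-rule for some $j$, contrary to Fact~\ref{fact:end}.
Therefore
\[
\chi_G(m)\ge\lfloor\log_{(6n+1)}(m)\rfloor\ge\log_{(6n+2)}(m)
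\]
for all large $m$.
\end{proof}

\subsection{From colourings to rules}
The {\it diagram of a schedule} consists of its $h$-events. Its distinguished tuples are the
tuples $h(u)$, and each arc $uv$ gives the edge $\{h_{n+1}(u),h_{n+1}(v)\}$. A {\it copy} of
a schedule in $X\subseteq T$ is an $X$-embedding $g$ of its diagram. We always regard the
schedule as part of the data of the copy. The copy maps the node $u$ to the vertex
$p(g(h_{n+1}(u)))$, and this is a homomorphism from the tree to $G$.

\begin{proof}[Proof of Proposition~\ref{prop:start}]
In this proof all schedules and patterns have at most $N$ nodes. A {\it colouring} of a
family $\cF$ of copies is a proper $r$-colouring of the subgraph of $G$ induced by the images
of all their nodes. A copy {\it displays} a pattern $P$ if it is a copy of the schedule of
$P$ and maps each coloured node to a vertex of the same colour. The colouring {\it avoids} a
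set $\cA$ of patterns if no copy in $\cF$ displays a member of $\cA$. We call $\cA$
{\it $(X,m)$-avoidable} if every family of at most $m$ copies in $X$ has a colouring that
avoids $\cA$.

Put $\nu=\nu(N)$ and $m_k=3^{3^{\nu+1-k}}$ for $0\le k\le\nu+1$. By assumption the empty set
is $(T,m_0)$-avoidable. Let $k\le\nu$ be maximal such that some set $\cA$ of $k$ patterns is
$(X,m_k)$-avoidable for some positive set $X$. Fix such $\cA$ and $X$, and put $m=m_{k+1}$,
so that $m\ge3$ and $m_k=m^3$. We show that the set $\cO$ of all patterns outside $\cA$ is a
$(1,1,N)$-rule.

By the maximality of $k$, for every $P\in\cO$ and every positive set $Y$ there is a family
$\cF(P,Y)$ of at most $m$ copies in $Y$ such that
\begin{equation}\label{eq:forced}
\text{under every colouring of $\cF(P,Y)$ that avoids $\cA$, some copy displays $P$.}
\end{equation}
On the other hand, any family of at most $m^3$ copies in $X$ has a colouring under which all
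displayed patterns lie in $\cO$.

We apply the last statement to several families. A single copy of the one-node schedule
yields clause~\ref{it:R1} of Definition~\ref{dfn:rule}. For~\ref{it:R2}, take $\cF(P,X)$ and
add the restrictions of its copies of the schedule of $P$ to the given subtree.
For~\ref{it:R3}, take $\cF(P,X)$ itself, and note that a copy displaying $P$ also displays a
successor of $P$.

For~\ref{it:R4}, let $P,Q\in\cO$ have the next events $t_1(u)$ and $h_1(v)$, where
$|P|+|Q|\le N$. Let $D_P$ and $D_Q$ be the diagrams of their schedules. Form the join of
these schedules along $(u,v)$. The union of the two pasts is an initial segment of it, so by
Lemma~\ref{lem:schedule}\,\ref{it:Sa} we obtain a sum $R$ of $P$ and~$Q$. It remains to show
that $R\in\cO$.

As $t_1(u)$ is not past in $P$, the node $u$ has no in-neighbour. By
Lemma~\ref{lem:schedule}\,\ref{it:Sb}, the tuples $t(u)$ and $h(u)$ therefore cut $D_P$ into
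the same blocks. The initial blocks $D_P^0$ of $(D_P,h(u))$ and $D_Q^0$ of $(D_Q,h(v))$
consist of the past $h$-events of $P$ and $Q$.

Consider a copy $g\in\cF(P,X^\circ)$ of the schedule of $P$. By Lemma~\ref{lem:generic}, the
set
\[
Z_g=X[D_P,h(u),g\rest D_P^0]\subseteq X
\]
is positive. Next consider a copy $g'\in\cF(Q,Z_g^\circ)$ of the schedule of $Q$. By the same
lemma, the set $Z_g[D_Q,h(v),g'\rest D_Q^0]$ is positive, and it is contained in
$Z_g\cap X[D_Q,h(v),g'\rest D_Q^0]$. So Lemma~\ref{lem:merge} applies. Every value of $g'$ is
an entry of a tuple in $Z_g$, whence $g[D_P^0]<g'[D_Q^0]$. The two embeddings given by
Lemma~\ref{lem:merge} thus combine to a copy $g*g'$ in $X$ of the schedule of $R$, which
agrees with $g$ and $g'$ on the past $h$-events.

Let $\cF$ consist of $\cF(P,X^\circ)$, all the families $\cF(Q,Z_g^\circ)$, and all the
copies $g*g'$. It has at most $m+2m^2\le m^3$ members, so some colouring of $\cF$ avoids
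$\cA$. By~\eqref{eq:forced}, some $g\in\cF(P,X^\circ)$ displays $P$, and some
$g'\in\cF(Q,Z_g^\circ)$ displays $Q$. Then $g*g'$ displays $R$, and so $R\in\cO$.
\end{proof}

\subsection{Postponing the arcs}
Suppose that a rule lets us attach $Q$ to a node $x$ just before $t_i(x)$, and that we would
like to do so just before $t_{i+1}(x)$ instead. We attach a spare copy of $Q$ to every node
at the earlier moment, and discard it at the later moment unless it is needed. The spare
copies may change the colours chosen by the rule. But they can only shrink the set of
patterns that occur, and this cannot happen too often.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Suppose first that $i\lhd j$. Call a node $x$ of a pattern {\it active} if $t_i(x)$ is past
and $t_{i+1}(x)$ is not. Let $Q$ be a pattern with next event $h_j(v)$. A
{\it $Q$-enlargement} of a pattern $P$ is a pattern that consists of the subpattern $P$ and,
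for each active node $x$ of $P$, one further subpattern $Q_x$ isomorphic to $Q$. Here $Q_x$
is attached by a recent arc $xv_x$, where $v_x$ corresponds to~$v$.

By Lemma~\ref{lem:schedule}\,\ref{it:Sc}, whenever $Q_x$ is attached in this way,
\begin{equation}\label{eq:wait}
\text{each event of $P$ before $t_{i+1}(x)$ precedes all events of $Q_x$ that are not past.}
\end{equation}

Let $\cO$ be an $(i,j,M(N+1))$-rule, and suppose that $Q\in\cO$ and $|Q|\le N$. Let $\cO^Q$
be the set of patterns with at most $M$ nodes that have a $Q$-enlargement in $\cO$. Then
$\cO^Q\subseteq\cO$, and we claim that
\begin{equation}\label{eq:OQ}
\cO^Q\text{ is an $(i,j,M)$-rule.}
\end{equation}
All patterns formed in the proof of this claim have at most $M(N+1)$ nodes.
Clause~\ref{it:R1} holds because a pattern with empty past has no active node.
For~\ref{it:R2}, delete the unwanted nodes $x$ together with their patterns $Q_x$.

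For~\ref{it:R3}, let $P\in\cO^Q$ have the next event $e$, and let $P^+\in\cO$ be a
$Q$-enlargement of $P$. If $e=t_{i+1}(x)$ for some node $x$, delete $Q_x$ from $P^+$. Now $e$
is the next event of $P^+$ in any case, by~\eqref{eq:wait}. If $e=t_i(x)$ for some node $x$,
use clause~\ref{it:R4} for $\cO$ to attach a copy $Q_x$ of $Q$ to $x$. As $x$ was not active,
the other arcs $yv_y$ remain recent, and by~\eqref{eq:wait} the next event is still $e$.
Finally pass to a successor in $\cO$. It is a $Q$-enlargement of a successor of $P$.

For~\ref{it:R4}, let $P_1,P_2\in\cO^Q$ have the next events $t_i(u)$ and $h_j(w)$, where
$|P_1|+|P_2|\le M$. By~\eqref{eq:wait}, their $Q$-enlargements in $\cO$ have the same next
events. So $\cO$ contains a sum of these enlargements along $(u,w)$. The only node that gains
an out-neighbour is $u$, which is not active. The only node that gains an in-neighbour is
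$w$, which is none of the nodes~$v_x$. Hence all arcs $xv_x$ remain recent, and we have a
$Q$-enlargement of a sum of $P_1$ and $P_2$. This proves~\eqref{eq:OQ}.

Now put $\nu=\nu(N)$ and $N_k=N(N+1)^{\nu-k}$, and let $\cO_0$ be an $(i,j,N_0)$-rule. Given
an $(i,j,N_k)$-rule $\cO_k$ with $k<\nu$, let $\cP_k$ be the set of its members with at most
$N$ nodes. If there is some $Q\in\cP_k$ whose next event has the form $h_j(v)$ and for which
$\cP_k\not\subseteq\cO_k^Q$, put $\cO_{k+1}=\cO_k^Q$. By~\eqref{eq:OQ} this is an
$(i,j,N_{k+1})$-rule. Each step removes at least one of the $\nu$ patterns with at most $N$
nodes, and the pattern in~\ref{it:R1} is never removed. So the process stops at some
$k<\nu$.

We show that $\cP_k$ is an $(i+1,j,N)$-rule. It inherits \ref{it:R1}--\ref{it:R3} from
$\cO_k$. Let $P,Q\in\cP_k$ have the next events $t_{i+1}(u)$ and $h_j(v)$, where
$|P|+|Q|\le N$. Since the process has stopped, $P$ has a $Q$-enlargement in $\cO_k$. The node
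$u$ is active, and the subpattern formed by $P$ and $Q_u$ is a sum of $P$ and $Q$ along
$(u,v)$ that belongs to $\cP_k$.

If $i\lhd j$ fails, we exchange tails and heads throughout. A node $x$ is now active if
$h_j(x)$ is past and $h_{j+1}(x)$ is not. The spare pattern has the next event $t_i(u)$, and
its copies are attached by recent arcs $u_xx$. Lemma~\ref{lem:schedule}\,\ref{it:Sd}
gives~\eqref{eq:wait} with $h_{j+1}(x)$ in place of $t_{i+1}(x)$. The same argument then
yields an $(i,j+1,N)$-rule.
\end{proof}

This completes the proof of Theorem~\ref{thm:log}.

\section{The classes of Komj\'ath and Shelah}\label{sec:KS}

Proposition~\ref{prop:sat} depends on $G$ only through a countable theory. So it is enough
for $G$ to exist in a forcing extension with the same reals.

\begin{proof}[Proof of Corollary~\ref{cor:KS}]
Fix one of the classes from Theorem~\ref{thm:KS}. Force the continuum hypothesis by a
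countably closed forcing, and then apply Theorem~\ref{thm:KS}\,\ref{it:KSb} with
$\kappa=\aleph_1$. No reals are added. In the resulting model we have
$\aleph_1^{\aleph_0}=\aleph_1$, and there is a graph $G$ with $|G|=\chi(G)=\aleph_2$ all of
whose finite subgraphs are contained in members of our class. By
Proposition~\ref{prop:type} and Fact~\ref{fact:doubling}, the graph $G$ expands there to a
structure $\fA$ that is doubling with respect to some disjoint type.

The theory of $\fA$ is coded by a real. So it belongs to the ground model, and it is
consistent there as well. In the ground model, take a $\mu^+$-saturated model of this theory
of size at most $2^\mu$. It is doubling, so its graph $H$ satisfies $\chi(H)>\mu$ by
Proposition~\ref{prop:sat}. Moreover, $H$ has the same finite subgraphs as $G$. This proves
the first assertion.

If GCH holds and $\kappa$ has uncountable cofinality, then $\kappa^{\aleph_0}=\kappa$ and
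$2^\kappa=\kappa^+$. So one direction of the second assertion is
Theorem~\ref{thm:KS}\,\ref{it:KSa}, and the other is the first assertion with $\mu=\kappa$.
\end{proof}

\end{document}
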